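\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\tilde e}
\newcommand{\f}{\tilde f}
\newcommand{\ep}{\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Pl}{\mathrm{Pl}}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Crystal monoids \& root systems]{Crystal monoids \& root systems: a growth dichotomy and a characterization of the plactic monoids of semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
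Cain, Gray and Malheiro associated a monoid, the crystal monoid, to any finite acyclic graph whose edges of each label form disjoint paths. The plactic monoids are examples. We prove that they are essentially the only examples of subexponential growth. Either a crystal monoid contains a free submonoid of rank two, or the graph is, after redundant labels are deleted, the crystal of a finite-dimensional representation of a complex semisimple Lie algebra. In the second case, if the weights lie in an abelian group, the monoid embeds in the product of that group with the plactic monoid of the Lie algebra, and it has polynomial growth. No Cartan matrix is assumed: the root system is constructed from the absence of free submonoids. This gives a monoid-theoretical characterization of the crystals of representations that is uniform in all types, including $G_2$. We also give a crystal monoid that is not finitely presented.
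\end{abstract}

\maketitle

\section{Introduction}

The plactic monoid is the monoid of semistandard Young tableaux under the insertion algorithm of Schensted \cite{Sch}. Knuth \cite{Knu} gave a presentation for it, and Lascoux and Sch\"utzenberger \cite{LS} made it a basic tool of algebraic combinatorics. Kashiwara's crystal bases \cite{K91} explain where it comes from. The letters $1,\ldots,n$ are the vertices of the crystal of the natural representation of $\mathfrak{gl}_n$, a bracketing rule extends this graph to all words, and two words have the same tableau exactly when they occupy corresponding places in isomorphic components. In the same way, each complex semisimple Lie algebra $\g$ has a plactic monoid $\Pl(\g)$. These were introduced by Littelmann \cite{Lit}, and described by tableaux in types $B_n$, $C_n$, $D_n$ and $G_2$ by Lecouvey \cite{Lec}.

Cain, Gray and Malheiro \cite{CGM} observed that the construction needs no Lie algebra. It can start from any finite acyclic labelled graph in which the edges of each label form disjoint paths. They called such a graph a \emph{crystal basis}, and the resulting monoid a \emph{crystal monoid}. They showed that crystal monoids with computable weights have soluble word problem, and set out to find how far the good behaviour of the plactic monoid extends within this class. For types $A_n$, $B_n$, $C_n$, $D_n$ and $G_2$ they constructed finite complete rewriting systems and biautomatic structures. Later work includes rewriting systems for other semisimple Lie algebras \cite{Hag} and, in type $A$, semigroup identities \cite{JK} and the decidability of the first-order theory \cite{Tur}. Each of these results begins with a Lie algebra. They leave open whether the general construction produces any other monoids resembling the plactic monoid, for instance by having polynomial growth or satisfying an identity.

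We show that it does not. One piece of terminology is needed. Two labels $i$ and $j$ are \emph{twins} if every vertex has the same distance from the start of its $i$-path as from the start of its $j$-path, and likewise for the ends. A \emph{reduction} of a crystal basis is obtained by keeping one label from each class of twins and deleting the edges with the other labels.

\begin{theorem}\label{thm:main}
Let $X$ be a finite crystal basis, let $\wt$ be a weight function with values in an abelian group $P$, and let $M$ be the resulting crystal monoid. The following are equivalent:
\begin{enumerate}
\item $M$ has no free submonoid of rank two.
\item $M$ has subexponential growth.
\item $M$ has polynomial growth.
\item A reduction of $X$ is the crystal of a finite-dimensional representation of a complex semisimple Lie algebra $\g$, and sending a word to its plactic class and its weight embeds $M$ in $\Pl(\g)\times P$.
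\end{enumerate}
\end{theorem}

Thus crystal monoids satisfy an alternative like that of Tits for linear groups \cite{Tit}, and none has intermediate growth. As in Gromov's theorem \cite{Gro}, a bound on growth forces a rigid algebraic structure. Here the structure is a Dynkin diagram of finite type, although the input is only a labelled graph.

The theorem also bears on a problem recalled in \cite[\S~2.2]{CGM}: to recognize the crystals of representations among labelled graphs. Stembridge \cite{Ste} gave local axioms in simply-laced types, and the doubly-laced case is treated in \cite{Stn,DKK,Tsu}. In all types, Joseph \cite[6.4.21]{Jos} characterized the family of all highest-weight crystals by a closure property, and Kashiwara and Saito \cite{KS} characterized the crystal $B(\infty)$. In these results the Cartan matrix is given in advance, and the graphs are assumed to be compatible with it. Corollary~\ref{cor:char} below makes no such assumption: \emph{a finite crystal basis without twins is the crystal of a representation if and only if its unweighted crystal monoid has subexponential growth.}

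We now outline the proof. A ping-pong argument shows that, in the absence of free submonoids, all sufficiently large highest-weight words have the same neighbourhood in the crystal graph. This gives a single limit crystal containing every component (Section~\ref{sec:hw}). It follows that the change of weight along a path with one label has period two, and this produces a finite reflection group. In Section~\ref{sec:two} we study two labels at a time. We show that their roots form an obtuse or right angle unless the labels are twins, and that the period is really one. This yields a Cartan matrix, and in Section~\ref{sec:root} we identify the limit crystal with $B(\infty)$.

The identification adapts Kashiwara's embedding theorem \cite{K93}, and follows the idea of the uniqueness theorems in \cite{Jos,KS}. The case of period two is not an artefact of the proof: it occurs in the square root crystals of Yu \cite{Yu} and of Marberg and Tong \cite{MT}. We make no attempt to classify the crystal monoids of exponential growth. Example~\ref{ex:notfp} shows that they need not be finitely presented.

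\section{Crystals and plactic monoids}

We recall the definitions of \cite[\S~2]{CGM} and the facts about representations that are used at the end of the proof.

\subsection{Notation}

The free monoid on $X$ is $X^*$. The growth function of a monoid generated by a finite set $X$ counts the elements represented by words of length at most $n$. The $i$-th coordinate of $\nu\in\R^I$ is $\nu_i$, and $\nu>0$ means that all coordinates are positive.

\subsection{Crystal graphs}

A \emph{crystal basis} is a finite directed graph with vertex set $X$ and edges labelled by a finite set $I$, such that the edges with any one label $i$ form disjoint paths. The maximal such paths, including those of length $0$, are the \emph{$i$-strings}. We assume that every label is used and that there is no directed cycle. The second condition is automatic in \cite{CGM}, where weights are required to decrease along edges.

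For an $i$-edge from $x$ to $y$, put $\f_ix=y$ and $\e_iy=x$. Let $\ep_i(x)$ and $\ph_i(x)$ be the numbers of times that $\e_i$ and $\f_i$ can be applied to $x$. These operators and functions extend to $X^*$ by
\begin{equation}\label{eq:rule}
\e_i(uv)=\begin{cases}u\,\e_i(v)&\text{if }\ph_i(u)<\ep_i(v),\\ \e_i(u)\,v&\text{otherwise,}\end{cases}
\qquad
\f_i(uv)=\begin{cases}\f_i(u)\,v&\text{if }\ph_i(u)>\ep_i(v),\\ u\,\f_i(v)&\text{otherwise.}\end{cases}
\end{equation}
This makes $X^*$ into the \emph{crystal graph}. It has no directed cycle, since each edge moves one letter along an edge of $X$. The component $B(u)$ containing $u$ is finite. An \emph{operator word} $F$ is a composite of operators $\e_i$ and $\f_i$, and $|F|$ is its length.

Regard $\ep(u)$ and $\ph(u)$ as vectors in $\Z^I$, and put $\omega(u)=\ph(u)-\ep(u)$. Then $\omega$ is a homomorphism, and
\begin{equation}\label{eq:max}
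\ep_i(uv)=\max\{\ep_i(u),\,\ep_i(v)-\omega_i(u)\},\qquad
\ph_i(uv)=\max\{\ph_i(v),\,\ph_i(u)+\omega_i(v)\}.
\end{equation}
In a product of several factors $b_k$, the value of $\ep_i$ is the maximum of the numbers $\ep_i(b_k)-\sum_{l<k}\omega_i(b_l)$. The operator $\e_i$ acts on the first factor attaining the maximum, and $\f_i$ on the last.

Write $\f_i^{\max}u$ for the end of the $i$-string through $u$. We use the following consequences freely.
\begin{itemize}
\item If $\omega_i(y)\geq0$, then $\ep_i(y^n)=\ep_i(y)$ for all $n\geq1$.
\item If $\ep_i(y)=\ep_i(z)=0$, then the $i$-string of $yz$ runs first through that of $y$ and then through that of $z$. In particular, $\f_i^{\max}(yz)=(\f_i^{\max}y)(\f_i^{\max}z)$.
\item There is a constant $\kappa\geq1$ such that applying one operator to any word changes each $\ep_j$ and each $\ph_j$ by at most $\kappa$.
\end{itemize}
A word $h$ has \emph{highest weight} if $\ep(h)=0$, and \emph{lowest weight} if $\ph(h)=0$. Every component contains words of both kinds. The highest-weight words form a submonoid $H$ of $X^*$, on which $\omega=\ph$.

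\subsection{Weights and relations}

A \emph{weight function} is here any homomorphism $\wt$ from $X^*$ to an abelian group $P$. We shall not need the order on weights used in \cite{CGM}. Write $u\sim v$ if there is an isomorphism of labelled graphs $B(u)\to B(v)$ that preserves $\wt$ and takes $u$ to $v$. This is a congruence \cite[\S~2.4]{CGM}, and the \emph{crystal monoid} is $M(X,\wt)=X^*/{\sim}$. When $\wt$ is trivial we write $M(X)$, and call this the \emph{unweighted} crystal monoid.

\begin{definition}
The pair $(X,\wt)$ is \emph{tame} if $M(X,\wt)$ has no free submonoid of rank two.
\end{definition}

The \emph{dual} $X^\vee$ is obtained by reversing all edges and negating $\wt$. By \eqref{eq:rule}, reversal of words interchanges $\e_i$ and $\f_i$, and induces an anti-isomorphism between the crystal monoids of $X$ and $X^\vee$.

\begin{lemma}\label{lem:inherit}
Tameness is preserved by making $\wt$ trivial, by deleting labels, and by passing to the dual.
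\end{lemma}

\begin{proof}
The first two operations replace the monoid by a quotient, and a pair of free generators in a quotient lifts to a pair of free generators. The third replaces the monoid by its opposite.
\end{proof}

\subsection{Crystals of representations}\label{subsec:reps}

Let $\g$ be a complex semisimple Lie algebra with simple roots indexed by $I$. Identify a weight with its vector of pairings with the simple coroots. For each dominant weight $\lambda$, let $B(\lambda)$ be the crystal of the irreducible representation of highest weight $\lambda$. The crystal of a finite-dimensional representation is a disjoint union of such graphs. If $X$ is such a union, then every component of $X^*$ is isomorphic, in a unique way, to some $B(\lambda)$ \cite{K91}. Thus each word has a \emph{plactic class} in $\Pl(\g)=\bigsqcup_\lambda B(\lambda)$. The product in $\Pl(\g)$ is induced by the tensor product, and taking plactic classes embeds $M(X)$ in $\Pl(\g)$.

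There is an injection $\iota$ of $B(\lambda)$ into Kashiwara's crystal $B(\infty)$ with the following properties \cite{K91,K95}. It takes the highest-weight vertex to the highest-weight vertex, commutes with each $\e_i$, and commutes with $\f_i$ wherever $\f_i$ is defined on $B(\lambda)$. Moreover $\ep_i(b)=\ep_i(\iota b)$ and $\ph_i(b)=\lambda_i+\ph_i(\iota b)$. A description of $B(\infty)$ by integer sequences is recalled in Subsection~\ref{subsec:coord}.

\section{Highest-weight lemmata}\label{sec:hw}

Theorem~\ref{thm:main} is trivial when $X$ has no edges, with $\g=0$, so assume that $I\neq\emptyset$. By \eqref{eq:rule}, for every word $b$ and every $h\in H$,
\begin{equation}\label{eq:append}
\e_i(bh)=(\e_ib)h,\qquad\text{and}\qquad \f_i(bh)=(\f_ib)h\ \text{ if $\f_ib$ is defined.}
\end{equation}
In the first equation, each side is defined exactly when the other is.

\subsection{Free submonoids}

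\begin{lemma}\label{lem:g}
There is a word $g\in H$ with $\ph(g)>0$. For every word $y$, we have $g^Ny\in H$ for all large $N$.
\end{lemma}

\begin{proof}
Let $J$ be the set of labels $j$ for which $\ph_j$ is not identically zero on $H$. Taking a product, we obtain $g\in H$ with $\ph_j(g)>0$ for all $j\in J$. Order $X$ so that every edge goes from an earlier to a later vertex.

Suppose that $J\neq I$, and let $x$ be the earliest vertex at which an edge with a label $i\notin J$ starts. Every edge ending at $x$ has its label in $J$, so $g^Nx\in H$ for large $N$. But $\ph_i(g^Nx)>0$, a contradiction. The last assertion follows from \eqref{eq:max}.
\end{proof}

We fix such a word $g$.

\begin{lemma}[Cancellation lemma]\label{lem:cancel}
If $h,k,k'\in H$ and $hk\sim hk'$, then $k\sim k'$.
\end{lemma}

\begin{proof}
Choose a product $F$ of operators $\f_i$ such that $l=Fh$ has lowest weight. By \eqref{eq:append}, $F(hk)=lk$ and $F(hk')=lk'$. So there is a weight-preserving isomorphism $\theta$ of components with $\theta(lk)=lk'$.

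For any word $c$ we have $\ph(lc)=\ph(c)$ and $\ep(lc)=\ep(l)+\ep(c)$. An operator that is defined on $c$ acts on $lc$ by changing $c$. Hence, if $\theta(lc)=lc'$, then the same operators are defined on $c$ and $c'$, and for each such operator $G$ we have $\theta(l\cdot Gc)=l\cdot Gc'$. By induction, $\theta$ restricts to a bijection from $lB(k)$ to $lB(k')$. This gives an isomorphism $B(k)\to B(k')$ taking $k$ to $k'$. It preserves $\wt$ because $P$ is a group.
\end{proof}

Call $h\in H$ \emph{$r$-large} if $\ph_i(h)>\kappa r$ for all $i$. For $h,h'\in H$, write $h\approx_rh'$ if the following hold for all operator words $F$ and $F'$ of length at most $r$:
\begin{itemize}
\item $Fh$ is defined if and only if $Fh'$ is;
\item $Fh=F'h$ if and only if $Fh'=F'h'$;
\item the changes in $\omega$ and $\wt$ from $h$ to $Fh$ equal those from $h'$ to $Fh'$.
\end{itemize}
This is an equivalence relation, and $h\sim h'$ implies $h\approx_rh'$. If $h$ is $r$-large, then every $\f_i$ is defined on every word within distance $r$ of $h$. So \eqref{eq:append} gives
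\begin{equation}\label{eq:local}
hk\approx_r h\qquad\text{for all $r$-large $h$ and all $k\in H$.}
\end{equation}

\begin{proposition}\label{prop:pingpong}
If $h_1$ and $h_2$ are $r$-large and $h_1\not\approx_rh_2$, then they generate a free submonoid of rank two in $M(X,\wt)$.
\end{proposition}

\begin{proof}
Suppose that two different products of $h_1$ and $h_2$ are equal in $M(X,\wt)$. Cancel their common initial factors by Lemma~\ref{lem:cancel}. Since $\ph(h_1)>0$ and $\ph(h_2)>0$, neither remaining product is empty. So $h_1k\sim h_2k'$ for some $k,k'\in H$. Then \eqref{eq:local} gives $h_1\approx_rh_2$, a contradiction.
\end{proof}

\emph{For the rest of this section, $(X,\wt)$ is tame.} Thus any two $r$-large words are related by $\approx_r$.

\subsection{The limit crystal}

Let $C$ be the direct limit of the components $B(g^N)$ under the injections $b\mapsto bg$, and let $u_\infty$ be the common image of the words $g^N$. By \eqref{eq:append}, $C$ inherits the partial operators $\e_i$ and the functions $\ep_i$, and it has everywhere defined operators $\f_i$. For $c\in C$ represented by $b\in B(g^N)$, put
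\[
\omega(c)=\omega(b)-N\omega(g),\qquad \wt(c)=\wt(b)-N\wt(g),\qquad \ph(c)=\ep(c)+\omega(c).
\]
The coordinates of $\ph(c)$ may be negative.

\begin{lemma}\label{lem:iota}
For each $h\in H$ there is an injection $\iota_h\colon B(h)\to C$ with $\iota_h(h)=u_\infty$. It commutes with each $\e_i$, and with $\f_i$ wherever $\f_i$ is defined on $B(h)$. It satisfies
\[
\ep(b)=\ep(\iota_hb),\qquad \ph(b)=\ph(h)+\ph(\iota_hb),\qquad \wt(b)=\wt(h)+\wt(\iota_hb).
\]
\end{lemma}

\begin{proof}
Choose $r>|B(h)|$, and choose $N$ so that $g^N$ is $r$-large. Then $hg^N$ is $r$-large too, so $hg^N\approx_rg^N$. Whenever $Fh$ is defined, $F(hg^N)=(Fh)g^N$. Hence the rule $\iota_h(Fh)=Fu_\infty$, for $|F|\leq r$, defines an injection. The stated properties follow from \eqref{eq:append} and the definition of $\approx_r$.
\end{proof}

\begin{corollary}\label{cor:iso}
If $h,h'\in H$ and $\ph(h)=\ph(h')$, then there is an isomorphism $B(h)\to B(h')$ that takes $h$ to $h'$ and changes $\wt$ by a constant. In particular, $hk\sim kh$ for all $h,k\in H$.
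\end{corollary}

\begin{proof}
By Lemma~\ref{lem:iota}, the operators defined at $b\in B(h)$ are determined by $\iota_hb$ and $\ph(h)$. Since components are connected, $\iota_h$ and $\iota_{h'}$ have the same image, and $\iota_{h'}^{-1}\iota_h$ is the required isomorphism. The words $hk$ and $kh$ have the same values of $\ph$ and $\wt$.
\end{proof}

\subsection{Weights along strings}

Put $\Delta_i(n)=\omega(\f_i^nu_\infty)$ for $n\geq0$.

\begin{lemma}\label{lem:period}
For each $i\in I$ there are vectors $\alpha_i,\delta_i\in\frac12\Z^I$, with $i$-th coordinates $2$ and $0$ respectively, such that
\begin{equation}\label{eq:Delta}
\Delta_i(n)=\begin{cases}-n\alpha_i&\text{if $n$ is even,}\\ -n\alpha_i+\delta_i&\text{if $n$ is odd.}\end{cases}
\end{equation}
For every word $y$ with $\ep_i(y)=0$ and every $n\leq\ph_i(y)$, we have $\omega(\f_i^ny)=\omega(y)+\Delta_i(n)$. If $\delta_i\neq0$, then all $i$-strings in $X^*$ have even length.
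\end{lemma}

\begin{proof}
For $y\in H$ the formula for $\omega(\f_i^ny)$ follows from Lemma~\ref{lem:iota}. Now suppose that $\ep_i(y)=0$, and that $h$ and $hy$ lie in $H$. Put $N=\ph_i(h)$. Then $\f_i^{N+n}(hy)=(\f_i^Nh)(\f_i^ny)$, so
\begin{equation}\label{eq:concat}
\Delta_i(N+n)=\Delta_i(N)+\omega(\f_i^ny)-\omega(y)\qquad\text{for $0\leq n\leq\ph_i(y)$.}
\end{equation}
Taking $y$ to be a large power of $g$, we obtain $\Delta_i(N+n)=\Delta_i(N)+\Delta_i(n)$ for all $n$. So $\ph_i(h)$ is a period of the sequence of increments $\Delta_i(n+1)-\Delta_i(n)$, for every $h\in H$.

For any $y$ with $\ep_i(y)=0$, a suitable $h$ exists by Lemma~\ref{lem:g}. Then \eqref{eq:concat} gives $\omega(\f_i^ny)=\omega(y)+\Delta_i(n)$. Also the length $\ph_i(y)=\ph_i(hy)-\ph_i(h)$ of the string of $y$ is a period, being a difference of periods.

Finally, choose $h\in H$ with $h(\f_ig)\in H$. The value of $\ph_i$ on this word is $\ph_i(h)+\ph_i(g)-2$. So $2$ is a period, which gives \eqref{eq:Delta}. The $i$-th coordinate of $\Delta_i(n)$ is $-2n$. If $\delta_i\neq0$, then every period is even.
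\end{proof}

Write $a_{ji}$ for the $j$-th coordinate of $\alpha_i$. Deleting other labels does not change $a_{ji}$ or the $j$-th coordinate of $\delta_i$. Reading strings backwards shows that the dual $X^\vee$ has the same vectors $\alpha_i$, and has $-\delta_i$ in place of $\delta_i$.

Let $V\subseteq\R^I$ be the span of $\omega(X)$, and define $s_i(\nu)=\nu-\nu_i\alpha_i$.

\begin{lemma}\label{lem:weyl}
The vectors $\alpha_i$ lie in $V$, and the maps $s_i$ generate a finite group $W$ of transformations of $V$ that preserves $\omega(X)$. For a $W$-invariant inner product on $V$,
\[
\nu_i=\frac{2(\nu,\alpha_i)}{(\alpha_i,\alpha_i)}\qquad\text{for all $\nu\in V$.}
\]
\end{lemma}

\begin{proof}
Let $y$ and $y'$ lie at distances $r$ and $n-r$ from the start of an $i$-string of length $n$. If $\delta_i\neq0$, then $r$ and $n-r$ have the same parity. So Lemma~\ref{lem:period} gives
\[
\omega(y')=\omega(y)-(n-2r)\alpha_i=s_i\omega(y).
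\]
Taking $r=0<n$ shows that $\alpha_i\in V$. Each $s_i$ permutes the finite spanning set $\omega(X)$, so $W$ is finite. For an invariant inner product, $s_i$ is the orthogonal reflection with $(-1)$-eigenvector $\alpha_i$, which gives the formula.
\end{proof}

\subsection{Coordinates on the limit crystal}\label{subsec:coord}

In this subsection we assume further that
\begin{equation}\label{eq:obtuse}
a_{ji}\leq0\qquad\text{for all $j\neq i$.}
\end{equation}

\begin{lemma}\label{lem:wall}
For each $i$ there is $z_i\in H$ with $\ph_i(z_i)=0$ and $\ph_j(z_i)>0$ for all $j\neq i$.
\end{lemma}

\begin{proof}
Let $y=\f_i^{\max}g$. Then $\ph_i(y)=0$ and $\ep_i(y)=\ph_i(g)$. For $j\neq i$ we have $\omega_j(y)=\ph_j(g)-a_{ji}\ph_i(g)>0$, so $\ep_j(y^N)=\ep_j(y)$. By \eqref{eq:max}, $z_i=g^Ny^N$ has the required properties for large $N$.
\end{proof}

Use \eqref{eq:Delta} to define $\Delta_i(n)$ for all $n\in\Z$. Let $i_1,i_2,\ldots$ list $I$ repeatedly in a fixed cyclic order. For a finitely supported integer sequence $x=(x_1,x_2,\ldots)$, put
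\[
\omega(x)=\sum_k\Delta_{i_k}(x_k),\qquad
\sigma_k(x)=x_k-\sum_{l>k}\Delta_{i_l}(x_l)_{i_k},\qquad
\ep_i(x)=\max_{i_k=i}\sigma_k(x).
\]
Let $\f_i$ add $1$ to $x_k$, where $k$ is the least index attaining the maximum $\ep_i(x)$. If $\ep_i(x)>0$, let $\e_i$ subtract $1$ from $x_k$, where $k$ is the greatest such index. Otherwise $\e_ix$ is undefined. Let $\Sigma$ be the component containing the zero sequence.

When all $\delta_i$ vanish and $(a_{ij})$ is a Cartan matrix, we have $\sigma_k(x)=x_k+\sum_{l>k}a_{i_ki_l}x_l$. In that case $\Sigma$ is the crystal $B(\infty)$, by Kashiwara's embedding theorem \cite[\S~2.2]{K93} in the form given in \cite[\S~2]{NZ}.

\begin{proposition}\label{prop:coord}
There is an isomorphism $C\to\Sigma$ that takes $u_\infty$ to the zero sequence and preserves $\ep$ and $\omega$. The sequences in $\Sigma$ have non-negative entries.
\end{proposition}

\begin{proof}
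Let $B_i=\{b_i(n):n\in\Z\}$, with $\f_ib_i(n)=b_i(n+1)$, $\ep_i(b_i(n))=n$ and $\omega(b_i(n))=\Delta_i(n)$. For $j\neq i$ there are no $j$-edges, and $\ep_j=\ph_j=-\infty$. Define $C\otimes B_i$ by \eqref{eq:rule} and \eqref{eq:max}, with $\omega$ additive. We claim that
\[
\Psi_i(Fu_\infty)=F(u_\infty\otimes b_i(0))
\]
defines an injection $C\to C\otimes B_i$ that commutes with all operators and preserves $\ep$ and $\omega$, and that only elements $b_i(n)$ with $n\geq0$ occur in its image.

Fix $r$. Let $h$ be a power of $z_i$ with $\ph_j(h)>2\kappa r$ for all $j\neq i$, and let $k$ be $r$-large. Consider operator words of length at most $r$ applied to $hk$. For $j\neq i$, the value of $\ph_j$ on the left factor stays above $\kappa r$, and the value of $\ep_j$ on the right factor is at most $\kappa r$. So operators with label $j$ act on the left factor. Every word reached therefore has the form $b\,(\f_i^nk)$, with $b\in B(h)$ and $n\geq0$. Associate with it the element $\iota_hb\otimes b_i(n)$.

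Since $\ph_i(h)=0$, we have $\ph_i(b)=\ph_i(\iota_hb)$. Also $\ep_i(\f_i^nk)=n$. So operators with label $i$ act on the same side in both products. An operator $\f_j$ or $\f_i$ acts on $b$ only when it is defined on $b$. Hence this association commutes with the operators. It is injective, preserves $\ep$, and preserves changes in $\omega$. On the other hand, $hk$ is $r$-large, so $\iota_{hk}$ identifies the words within distance $r$ of $hk$ with the elements within distance $r$ of $u_\infty$. As $r$ is arbitrary, the claim follows.

Applying the maps $\Psi_i$ successively to the first factor, we embed $C$ in
\[
C\otimes B_{i_N}\otimes\cdots\otimes B_{i_1}.
\]
Consider an element whose first factor is $u_\infty$ and whose other factors are $b_{i_k}(x_k)$, where $x_k=0$ for $k>m$ and $m+|I|\leq N$. The rule for products of several factors compares the numbers $\sigma_k(x)$ with the number $\ep_i(u_\infty)=0$. There is an index $k$ with $i_k=i$ and $m<k\leq m+|I|$, and $\sigma_k(x)=0$ for this index and all later ones. So $\f_i$ acts at an index at most $m+|I|$. The operator $\e_i$ acts at an index at most $m$ if $\ep_i(x)>0$, and is undefined otherwise.

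Thus an operator word of length $r$, applied to the image of $u_\infty$, leaves the first factor fixed when $N>(r+1)|I|$, and acts on the other factors as it does in $\Sigma$. This gives the isomorphism.
\end{proof}

\begin{corollary}\label{cor:graded}
Every component of $X^*$ has exactly one highest-weight vertex and exactly one lowest-weight vertex. Two directed paths with the same endpoints have the same number of $i$-edges, for each $i$.
\end{corollary}

\begin{proof}
For $h\in H$ and $b\in B(h)$, regard $\iota_hb$ as a sequence $x$, and put $n^h_i(b)=\sum_{i_k=i}x_k$. This number increases by one along $i$-edges and is unchanged along other edges, which proves the second assertion. The vector $n^h(b)$ is non-negative, and vanishes only for $b=h$.

If $h'\in B(h)$ also has highest weight, then $n^h-n^{h'}$ is constant. So $n^h(h')=-n^{h'}(h)$, and therefore $h'=h$. For lowest-weight vertices, apply this to $X^\vee$, which is tame and satisfies \eqref{eq:obtuse}.
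\end{proof}

\section{Two-label lemmata}\label{sec:two}

In this section $I=\{1,2\}$, the weight function is trivial, and $X$ is tame. The space $V$ has dimension one or two, and we treat these cases separately.

\subsection{Proportional roots}

\begin{lemma}\label{lem:twins}
If $\dim V=1$, then the labels $1$ and $2$ are twins.
\end{lemma}

\begin{proof}
Since $\omega(g)>0$, there is $c>0$ with $\omega_2=c\,\omega_1$ on $X^*$. So $\e_1$ increases $\omega_1$ by $2$, and $\e_2$ increases it by $2/c$. Let $x$ be a letter for which $n=\omega_1(x)$ is greatest. Then $x\in H$ and $n>0$.

Let $k\leq mn$ and $w=\f_1^k(x^m)$. The start of the $2$-string through $w$ is a word of length $m$, so
\[
mn-2k+2\ep_2(w)/c\leq mn.
\]
Thus $\ep_2(w)\leq ck$. Since $m$ is arbitrary, Lemma~\ref{lem:iota} gives $\ep_2(\f_1^kh)\leq ck$ for all $h\in H$ and all $k\leq\ph_1(h)$.

Let $y$ be any letter. Choose $h\in H$ with $hy\in H$, and put $k=\ph_1(h)-\ep_1(y)$. Then $\f_1^k(hy)=(\f_1^kh)y$, and so by \eqref{eq:max},
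\[
ck\geq\ep_2\bigl((\f_1^kh)y\bigr)\geq\ep_2(y)-c(\ph_1(h)-2k).
\]
Hence $\ep_2(y)\leq c\,\ep_1(y)$. Interchanging the labels gives the reverse inequality, so $\ep_2=c\,\ep_1$ on $X$. Each of $\ep_1$ and $\ep_2$ takes the value $1$, so $c$ and $1/c$ are integers. Therefore $c=1$, and $\ep_1=\ep_2$ and $\ph_1=\ph_2$.
\end{proof}

\subsection{Independent roots}

For the rest of the section, $V=\R^2$. By Lemma~\ref{lem:weyl}, $\alpha_1$ and $\alpha_2$ are linearly independent, and $a_{12}$ and $a_{21}$ both have the sign of $(\alpha_1,\alpha_2)$.

\begin{lemma}\label{lem:obtuse}
We have $a_{12}\leq0$ and $a_{21}\leq0$.
\end{lemma}

\begin{proof}
The group $W$ fixes no non-zero vector, so each of its orbits has sum zero. The spanning set $\omega(X)$ is a union of orbits, so it generates $\R^2$ as a cone. Hence the directions of the vectors $\omega(y)$, for $y\in X^*$, are dense. If $\omega(y)>0$, then for a suitable $N$ we have $g^Ny^n\in H$ for all $n$. So the directions of the vectors $\omega(h)$, for $h\in H$, are dense in the positive quadrant.

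Suppose that $a_{21}>0$. For $h\in H$, put $\bar h=\f_1^{\max}h$. Then
\[
\omega_2(\bar h)=\omega_2(h)-a_{21}\omega_1(h),
\]
so we can choose $h,k\in H$ with $\omega_2(\bar h)<0<\omega_2(\bar k)$. By Corollary~\ref{cor:iso}, $h^nk^m\sim k^mh^n$. Applying $\f_1^{\max}$ gives $\bar h^n\bar k^m\sim\bar k^m\bar h^n$.

Fix $n$ with $-n\omega_2(\bar h)>\ep_2(\bar k)$. By \eqref{eq:max}, $\ep_2(\bar h^n\bar k^m)\geq-n\omega_2(\bar h)$, whereas $\ep_2(\bar k^m\bar h^n)=\ep_2(\bar k)$ for large $m$. This is a contradiction.
\end{proof}

So Subsection~\ref{subsec:coord} applies. The rotation $s_1s_2$ has finite order $m$ and rational trace, so $m\in\{2,3,4,6\}$. Since the angle between $\alpha_1$ and $\alpha_2$ is not acute, it equals $\pi-\pi/m$. Thus $W$ is a dihedral group with simple reflections $s_1$ and $s_2$. Let $w_0$ be its longest element.

\begin{lemma}\label{lem:count}
Let $h\in H$. If a directed path from $h$ to the lowest-weight vertex of $B(h)$ has $n_1$ edges labelled $1$ and $n_2$ edges labelled $2$, then
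\[
n_1\alpha_1+n_2\alpha_2=\omega(h)-w_0\omega(h).
\]
\end{lemma}

\begin{proof}
Let $j_1,\ldots,j_m$ be either of the two alternating sequences of labels, and put $\beta_t=s_{j_1}\cdots s_{j_{t-1}}\alpha_{j_t}$. The vectors $\beta_t$ point along the $m$ positive roots of $W$, in angular order from $\alpha_{j_1}$ to $\alpha_{j_2}$. Define $h^{(0)}=h$ and $h^{(t)}=\f_{j_t}^{\max}h^{(t-1)}$. We first prove that
\begin{equation}\label{eq:top}
\ep_{j_t}(h^{(t-1)})=0\qquad\text{for all $h\in H$ and $1\leq t\leq m$.}
\end{equation}
We use induction on $t$, for both alternating sequences at once. The case $t=1$ is clear.

Let $t\geq2$. By induction, each of the first $t-1$ steps traverses a whole string. So the map $h\mapsto h^{(t-1)}$ is multiplicative on $H$, and
\begin{equation}\label{eq:pair}
\omega(h^{(t-1)})=s_{j_{t-1}}\cdots s_{j_1}\omega(h),\qquad
\omega_{j_t}(h^{(t-1)})=\frac{2(\omega(h),\beta_t)}{(\beta_t,\beta_t)}.
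\end{equation}
Let $z=z_{j_1}$ be as in Lemma~\ref{lem:wall}. Then $z^{(1)}=z$, so $z^{(t-1)}$ is obtained from $z$ by $t-2$ steps of the other alternating sequence. By induction, $\ep_{j_t}(z^{(t-1)})=0$. Also $\omega_{j_t}(z^{(t-1)})>0$ by \eqref{eq:pair}, since $\beta_t$ is not parallel to $\alpha_{j_1}$. For large $n$, \eqref{eq:max} now gives
\[
\ep_{j_t}\bigl((z^nh)^{(t-1)}\bigr)=0,\qquad
\ep_{j_t}\bigl((hz^n)^{(t-1)}\bigr)\geq\ep_{j_t}(h^{(t-1)}).
\]
Since $z^nh\sim hz^n$, this proves \eqref{eq:top}.

Next we show that $h^{(m)}$ has lowest weight. Certainly $\ph_{j_m}(h^{(m)})=0$. Let $j=j_{m-1}$ be the other label, and now take $z=z_{j_2}$. Since $\beta_m$ is parallel to $\alpha_{j_2}$, equations \eqref{eq:top} and \eqref{eq:pair} show that $z^{(m)}=z^{(m-1)}$. So $\ph_j(z^{(m)})=0$, and
\[
\omega_j(z^{(m)})=-\frac{2(\omega(z),\beta_{m-1})}{(\beta_{m-1},\beta_{m-1})}<0.
\]
For large $n$, \eqref{eq:max} gives $\ph_j((hz^n)^{(m)})=0$ and $\ph_j((z^nh)^{(m)})\geq\ph_j(h^{(m)})$. Hence $\ph_j(h^{(m)})=0$.

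The path through $h^{(0)},\ldots,h^{(m)}$ consists of whole strings. By Lemma~\ref{lem:period}, a whole $i$-string of length $n$ changes $\omega$ by $-n\alpha_i$. Since $\omega(h^{(m)})=w_0\omega(h)$, the formula holds for this path. By Corollary~\ref{cor:graded}, it holds for every path with the same endpoints.
\end{proof}

\begin{lemma}\label{lem:linear}
We have $\delta_1=\delta_2=0$.
\end{lemma}

\begin{proof}
Put $L(\nu)=\nu-w_0\nu$. Write $\nu\preceq\nu'$ if $\nu'-\nu$ is a non-negative combination of $\alpha_1$ and $\alpha_2$. Let $y=\f_1g$, so that $\omega(y)=\omega(g)-\alpha_1+\delta_1$, and choose $h\in H$ with $hy\in H$.

Take a directed path from $hy$ to the lowest-weight vertex of its component. Each edge changes one of the two factors, so the path splits into a directed path starting at $h$ and one starting at $y$. Extend both to lowest-weight vertices, and precede the second by the edge from $g$ to $y$. Lemma~\ref{lem:count}, applied to $hy$, $h$ and $g$, gives
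\[
L(\omega(h)+\omega(y))\preceq L(\omega(h))+L(\omega(g))-\alpha_1.
\]
Since $L$ is linear, this says that
\begin{equation}\label{eq:ineq}
\delta_1+(-w_0\delta_1)\preceq-w_0\alpha_1.
\end{equation}

Write $\delta_1=(0,t)$, and suppose that $t>0$. The isometry $-w_0$ permutes the rays through $\alpha_1$ and $\alpha_2$. Let $-w_0\alpha_2$ lie on the ray through $\alpha_j$. Then the coefficient of $\alpha_j$ on the right of \eqref{eq:ineq} is zero.

The vectors $\delta_1$ and $-w_0\delta_1$ have non-negative inner products with both roots, so they are non-negative combinations of the roots. Moreover $(-w_0\delta_1,\alpha_j)>0$. As $(\alpha_1,\alpha_2)\leq0$, the coefficient of $\alpha_j$ in $-w_0\delta_1$ is positive. This contradicts \eqref{eq:ineq}, so $t\leq0$.

The same argument applied to $X^\vee$ gives $t\geq0$. Thus $\delta_1=0$, and by symmetry $\delta_2=0$.
\end{proof}

\section{Constructing the root system}\label{sec:root}

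We now return to an arbitrary set of labels and assemble the preceding lemmata.

\subsection{Construction}

\begin{proposition}\label{prop:lie}
A tame crystal basis without twins is the crystal of a finite-dimensional representation of a complex semisimple Lie algebra.
\end{proposition}

\begin{proof}
Let $i\neq j$, delete all other labels, and make $\wt$ trivial. The result is tame by Lemma~\ref{lem:inherit}. By Lemma~\ref{lem:twins}, its space $V$ has dimension two. So Lemmata~\ref{lem:obtuse} and \ref{lem:linear} show that $a_{ji}\leq0$ and that the $j$-th coordinate of $\delta_i$ is zero. Hence every $\delta_i$ vanishes, and $\alpha_i=-\Delta_i(1)$ has integer coordinates.

By Lemma~\ref{lem:weyl}, $a_{ji}=2(\alpha_i,\alpha_j)/(\alpha_j,\alpha_j)$. Distinct vectors $\alpha_i$ have non-positive inner products, and each has positive inner product with $\omega(g)$. So they are linearly independent, and their Gram matrix is positive definite. Thus $(a_{ij})$ is the Cartan matrix of a complex semisimple Lie algebra $\g$.

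By Proposition~\ref{prop:coord}, $C$ is the crystal $B(\infty)$ of $\g$. Let $h\in H$ and $\lambda=\ph(h)$. The injection $\iota_h$ of Lemma~\ref{lem:iota} has the same properties as the injection $B(\lambda)\to B(\infty)$ of Subsection~\ref{subsec:reps}. As in the proof of Corollary~\ref{cor:iso}, the two injections have the same image, and $B(h)\cong B(\lambda)$. Every component of $X$ is $B(h)$ for some highest-weight letter $h$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (3) implies (2), and (2) implies (1).

Assume (1), and let $X'$ be any reduction of $X$. It is tame and has no twins, so by Proposition~\ref{prop:lie} it is the crystal of a representation of some $\g$. If $u\sim v$, then $u$ and $v$ have the same plactic class and the same weight.

Conversely, suppose that $u$ and $v$ have the same plactic class and the same weight. Then there is an operator word $F$ in the labels of $X'$, and there are highest-weight words $h$ and $h'$ for $X'$ with the same value of $\ph$, such that $u=Fh$ and $v=Fh'$. By \eqref{eq:max}, twin labels have the same functions $\ep_i$ and $\ph_i$ on all words. So $h$ and $h'$ have highest weight for $X$, with $\ph(h)=\ph(h')$. Corollary~\ref{cor:iso}, applied to $(X,\wt)$, gives an isomorphism $B(h)\to B(h')$ that changes $\wt$ by a constant. It takes $u$ to $v$, so the constant is zero and $u\sim v$. This proves (4).

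Assume (4). Let $\g$ have rank $r$ and $N$ positive roots. The plactic class of a word of length at most $n$ lies in some $B(\lambda)$ for which the coordinates of $\lambda$ are $O(n)$. There are $O(n^r)$ such $\lambda$, and $|B(\lambda)|=O(n^N)$ by Weyl's dimension formula. So there are $O(n^{N+r})$ such classes. Since $P$ is abelian, these words have polynomially many weights. This proves (3).
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:char}
A finite crystal basis $X$ without twins is the crystal of a finite-dimensional representation of a complex semisimple Lie algebra $\g$ if and only if $M(X)$ has subexponential growth. In that case the growth is polynomial, of degree equal to the dimension of a Borel subalgebra of $\g$.
\end{corollary}

\begin{proof}
If $X$ is the crystal of a representation, then $M(X)$ embeds in $\Pl(\g)$, so the equivalence follows from Theorem~\ref{thm:main}. Its proof bounds the growth by $O(n^{N+r})$.

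For the lower bound, note that $\omega(H)$ spans $V$ by Lemma~\ref{lem:g}, and that $\dim V=r$. Choose $k_1,\ldots,k_r\in H$ with linearly independent values of $\omega$. The words $g^nk_1^{n_1}\cdots k_r^{n_r}$, with $1\leq n_t\leq n$, have length $O(n)$ and lie in $n^r$ pairwise non-isomorphic components. By Weyl's formula, each component has at least a constant times $n^N$ vertices. These vertices have distinct plactic classes.
\end{proof}

For instance, the paths with labels $(1,2)$, $(1,2,1)$ and $(1,2,1,1,2,1)$ give monoids of growth degrees $5$, $6$ and $8$, of types $A_2$, $C_2$ and $G_2$. The path with labels $(1,2,1,2)$ is not the crystal of a representation, so its monoid has a free submonoid of rank two.

The weight functions of \cite{CGM} may take values in an arbitrary monoid. The conclusion about the graph holds in that generality.

\begin{corollary}
Suppose that a crystal monoid on a finite basis $X$, with any weight monoid, has subexponential growth or satisfies a non-trivial semigroup identity. Then every reduction of $X$ is the crystal of a finite-dimensional representation of a complex semisimple Lie algebra.
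\end{corollary}

\begin{proof}
The monoid has no free submonoid of rank two, and it maps onto $M(X)$. So $X$ and its reductions are tame, and Proposition~\ref{prop:lie} applies.
\end{proof}

We finish with two examples. The first shows that twins in a tame basis need not have the same edges.

\begin{example}
Let $X=\{a,a',b,b'\}$, with $1$-edges $a\to b$ and $a'\to b'$, and $2$-edges $a\to b'$ and $a'\to b$. Interchanging primed and unprimed letters is an automorphism of $X$, so $a\sim a'$ and $b\sim b'$. No operator is defined on $ab$. So $M(X)$ is a quotient of the bicyclic monoid, and has polynomial growth.
\end{example}

The second shows that the finite complete rewriting systems of \cite{CGM} cannot be extended to all crystal monoids.

\begin{example}\label{ex:notfp}
Let $X$ consist of the letters $t_{rs}$, for $t\in\{x,x',y\}$ and $r,s\in\{0,1\}$, together with $b_{00}$ and $b_{10}$. The $1$-edges change the first subscript from $0$ to $1$. The $2$-edges change the second subscript from $0$ to $1$, except that the letters $b_{r0}$ lie on no $2$-edge. Let $\wt$ count the occurrences of each letter, but without distinguishing $x_{r0}$ from $x'_{r0}$. Comparing weights by the total of all subscripts gives an order of the kind required in \cite{CGM}.

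Put $u_n=x_{00}b_{00}^ny_{01}$ and $v_n=x'_{00}b_{00}^ny_{01}$. The components of these words are single $1$-strings with the same weights, so $u_n\sim v_n$.

Let $p$ be a proper factor of $u_n$, and suppose that $w\sim p$. Then $w$ has the same letters as $p$, apart from primes. The operator $\f_1$ changes these letters from left to right, so the weights along the $1$-string show that they occur in the same order. If $p$ contains $x_{00}$, then it does not contain $y_{01}$, and the weight of $\f_2w$ shows that the first letter of $w$ is unprimed. Hence $w=p$.

So every presentation of $M(X,\wt)$ on $X$ has a relation with $u_n$ as one side, for every $n$. Therefore this crystal monoid is not finitely presented.
\end{example}

\end{document}
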